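\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Norm}{Norm}

\title[Integral weights and generic $T$-adic sums]{Integral weights and generic $T$-adic exponential sums in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Liu, Liu and Niu on the generic
Newton polygon of $T$-adic and $p$-power order exponential sums in one
variable. The lower bound is obtained as a Hodge bound for an
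integer-valued weight. The non-vanishing of the Hasse polynomial is read
off from a Vandermonde determinant. The proof works as soon as $p$ exceeds
the two pole orders. One implication in the original statement is
corrected.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $q=p^b$, $\Z_q$ the ring of Witt vectors of $\F_q$, and
$c\mapsto\hat c$ the Teichm\"uller lifting. Let $d\ge1$ and $e\ge0$ be
integers, $\triangle=\{-e,\dots,d\}$, and $V={\rm Vol}(\triangle)=d+e$. Up
to the substitution $x\mapsto 1/x$, every non-constant Laurent polynomial
over $\F_q$ has the form
$$f(x)=\sum_{u\in\triangle}a_ux^u,\qquad a_d\ne0,\qquad a_{-e}\neq0\text{ if }e>0.$$
We write $a=(a_u)_{u\in\triangle}$ and $\hat a=(\hat a_u)_{u\in\triangle}$.

\begin{definition}[Liu-Wan \cite{LWn}]
The $T$-adic exponential sums of $f$ are
$$S_f(k,T)=\sum_{x\in\F_{q^k}^\times}(1+T)^{{\rm Tr}_{\Z_{q^k}/\Z_p}(\sum_u\hat a_u\hat x^u)}.$$
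Their $L$-function and $C$-function are
$$L_f(s,T)=\exp\Big(\sum_{k\ge1}S_f(k,T)\frac{s^k}k\Big),\qquad
C_f(s,T)=\exp\Big(\sum_{k\ge1}\frac{S_f(k,T)}{1-q^k}\frac{s^k}k\Big).$$
\end{definition}

Both series lie in $1+s\Z_p[[T]][[s]]$, and
\begin{equation}\label{CL}
C_f(s,T)=L_f(s,T)\,C_f(qs,T).
\end{equation}
Exponential sums of order $p^m$ are obtained at $T=\pi_m=\zeta_{p^m}-1$,
where $\zeta_{p^m}$ is a root of unity of order $p^m$. We write $\NP_T$ for
the Newton polygon of a series in $s$ over $\Q_p((T))$ or $\F_p((T))$, and
$\NP_{\pi_m}$ for the $p$-adic Newton polygon normalized by
$\ord(\pi_m)=1$.

Put $M=\Z$ if $e>0$, and $M=\Z_{\ge0}$ if $e=0$. For $i\in M$, put
$\deg(i)=i/d$ if $i\ge0$, and $\deg(i)=|i|/e$ if $i<0$.

\begin{definition}[Liu-Liu-Niu \cite{LLN}]
For $i\ge0$, let $\delta(i)=1$ if $pj\equiv i\pmod d$ for some $j$ with
$0<j<(i\bmod d)$, and let $\delta(i)=0$ otherwise. For $i<0$, use the same
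rule with $|i|$ and $e$ in place of $i$ and $d$. Put
$$\varpi(i)=\lceil(p-1)\deg(i)\rceil-\delta(i),\qquad i\in M.$$
The arithmetic polygon $p_\triangle$ is the convex polygon starting at
$(0,0)$ that has one segment of width $1$ and slope $\varpi(i)$ for each
$i\in M$. A positive integer at which its slope changes is a turning point.
\end{definition}

Throughout the paper we assume that
$$p>\max(d,e).$$
We prove the following three theorems.

\begin{theorem}\label{main1}
We have $\NP_T\,C_f(s,T)\ge b\,p_\triangle$. For every $m\ge1$, we also have
$\NP_{\pi_m}C_f(s,\pi_m)\ge b\,p_\triangle$, and
$\NP_{\pi_m}L_f(s,\pi_m)\ge b\,p_\triangle$ on $[0,p^{m-1}V]$.
\end{theorem}

\begin{theorem}\label{main2}
There is a non-zero polynomial $H\in\F_p[y_u\mid u\in\triangle]$, depending
only on $p$ and $\triangle$, such that for all $q$, $f$ and $m\ge1$ the
following are equivalent:
\begin{enumerate}
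\item $H(a)\ne0$;
\item $\NP_{\pi_m}C_f(s,\pi_m)=b\,p_\triangle$;
\item $\NP_{\pi_m}L_f(s,\pi_m)=b\,p_\triangle$ on $[0,p^{m-1}V]$;
\item $\NP_T\,(C_f(s,T)\bmod p)=b\,p_\triangle$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main3}
If $H(a)\ne0$, then $\NP_T\,C_f(s,T)=b\,p_\triangle$. For each $q$ there is
a non-zero $H^*\in\F_q[y_u\mid u\in\triangle]$ such that this equality
holds exactly when $H^*(a)\ne0$.
\end{theorem}

Let $D$ be the least common multiple of the non-zero numbers among $d,e$.
For $p>3D$, these are the main results of Liu-Liu-Niu
\cite[Theorems 1.12--1.15]{LLN}, with one correction. Those authors use the
same polynomial for $H$ and $H^*$. This is impossible in general: the
polynomial $x^3+x^2+4x$ over $\F_{11}$ attains the arithmetic polygon
$T$-adically but not $\pi_1$-adically (Example \ref{ex}). Their statement
becomes correct if the $T$-adic order is taken after reduction modulo $p$,
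and this is condition (4).

For $m=1$, the generic Newton polygon was determined by Zhu \cite{Zh1,Zh2}
and Blache-F\'erard \cite{BF} when $e=0$, and by Liu-Niu \cite{LN} when
$e>0$, in each case for $p$ large. The most recent treatment is that of
Moore-Zhu \cite{MZ}, for $e>0$ and $p>2D$. The proofs in \cite{LN,LLN,MZ}
have two combinatorial parts. The first minimizes
$\sum_i\lceil\deg(pi-\tau(i))\rceil$ over subsets of $M\times\Z/(b)$ and
their permutations $\tau$, by case analysis or exchange arguments. The
second locates a monomial of the Hasse polynomial that cannot cancel.

Neither part is needed here. For each slope of $p_\triangle$ we round the
function $\deg$ to an integer-valued weight, for which the usual proof of
the Hodge bound is sharp along that slope. We then evaluate the Hasse
polynomial at a truncated exponential series and find a Vandermonde
determinant. Besides the larger range of $p$, this gives an explicit generic
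polynomial: $\sum_{v=0}^{d-1}x^{d-v}/v!$ attains the arithmetic polygon of
$\{0,\dots,d\}$ for every $p>d$ and every $m$ (Remark \ref{explicit}).

Several ingredients come from earlier work. Estimating Dwork's matrix by a
weight is classical \cite{AS}, and the rounding $\lfloor\deg\rfloor$
underlies the improved Hodge polygon of Ren \cite{Re}. What we add is to let
the rounding vary with the slope. The Cauchy-Binet expansion is standard in
this subject; see \cite{MZ}. The numbers $k_i$ of Section 5 appear in
\cite{BF}. Determinants of Vandermonde type were used for $x^d+cx^{d-1}$ by
Ouyang-Zhang \cite{OZ}. The separation of the two signs by a grading in
Section 5 is from \cite{LLN}, and the passage through $T=\pi_1$ in Section 6
is from \cite{LWn,LLN}.

No result of \cite{LLN} is assumed. Beyond the basic properties of Newton
polygons, we quote two results, both of which are also quoted there. One is
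the trace formula (Theorem \ref{trace}). The other is the following.

\begin{theorem}[Adolphson-Sperber \cite{AS}, Liu-Wei \cite{LW}]\label{degree}
If $p\nmid D$, then $L_f(s,\pi_m)$ is a polynomial in $s$ of degree
$p^{m-1}V$.
\end{theorem}

\section{Arithmetic weights}

In this section we attach a weight to each slope of $p_\triangle$.

\begin{definition}
A weight is a function $w:M\to\Q$ such that $w(i+u)\le w(i)+1$ for all
$i\in M$ and $u\in\triangle$.
\end{definition}

For example, $\deg$ is a weight. The maximum of two weights is a weight.

We first consider indices $i\ge0$. If $e>0$, the same statements hold for
$i\le0$, with $|i|$ and $e$ in place of $i$ and $d$. Put
$\theta=(p-1)/d\ge1$, and for $r\in\Z$ put
$$h_r(i)=\Big\lceil\frac{pi-r}d\Big\rceil-\Big\lceil\frac{i-r}d\Big\rceil .$$
This depends only on $r$ modulo $d$. We have
\begin{equation}\label{round}
h_r(i),\ \varpi(i)\in\{\lfloor\theta i\rfloor,\lceil\theta i\rceil\},\qquad
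h_{i-1}(i)=\lfloor\theta i\rfloor,\qquad h_i(i)=\lceil\theta i\rceil .
\end{equation}
Only the assertion on $\varpi(i)$ for $\theta i\in\Z$ needs comment. In that
case $pi\equiv i\pmod d$, so $pj\equiv i$ forces $j\equiv i$, and
$\delta(i)=0$.

\begin{lemma}\label{sum}
For $n\ge0$, we have $\sum_{i=0}^nh_n(i)=\sum_{i=0}^n\varpi(i)$.
\end{lemma}

\begin{proof}
Both sides vanish for $n=0$. Let $n\ge1$. With congruences taken modulo $d$,
$$h_{n-1}(i)-h_n(i)=1_{pi\equiv n}-1_{i\equiv n}.$$
This function of $i$ has period $d$, and its sum over a period is $0$. So
its sum over $0\le i<n$ equals its sum over $0\le i<(n\bmod d)$, which is
$\delta(n)$. Hence
$$\sum_{i=0}^nh_n(i)-\sum_{i=0}^{n-1}h_{n-1}(i)=h_n(n)-\delta(n)=\varpi(n),$$
and we conclude by induction.
\end{proof}

\begin{lemma}\label{shift}
Let $\lambda\ge0$ be an integer. There are integers $r$ and $n\ge0$ such that
$$\{i\ge0\mid h_r(i)\le\lambda\}=\{i\ge0\mid\varpi(i)\le\lambda\}=\{0,\dots,n\},$$
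and such that $h_r$ and $\varpi$ have the same sum over this set.
\end{lemma}

\begin{proof}
Let $c\geq1$ be the least integer with $\theta c>\lambda$. By \eqref{round},
we can choose $r\in\{c-1,c\}$ with $h_r(c)=\varpi(c)$. If $i<c$, then
$\theta i\le\lambda$, so $h_r(i)$ and $\varpi(i)$ are at most $\lambda$. If
$i>c$, then $\theta i>\lambda+1$, so both exceed $\lambda$. Thus the two
sets equal $\{0,\dots,n\}$ for some $n\in\{c-1,c\}$. By Lemma \ref{sum}, the
sums of $h_r$ and $\varpi$ from $0$ to $r$ agree. Since the terms at $c$
agree, so do the sums from $0$ to $n$.
\end{proof}

For $\ell\ge1$, put
$$A_\ell=\{i\in M\mid\varpi(i)\le p_\triangle(\ell)-p_\triangle(\ell-1)\}.$$
By Lemma \ref{shift}, this is an interval containing $0$. It has exactly
$\ell$ elements if $\ell$ is a turning point. By \eqref{round}, we have
$\varpi(i)\le p-1$ if and only if $i\in\triangle$. So $V+1$ is a turning
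point, and $A_{V+1}=\triangle$.

\begin{theorem}\label{weight}
For each $\ell\ge1$ there is a weight $w:M\to\Z$ such that
$$\sum_{i\in B}\big(w(pi)-w(i)\big)\ge p_\triangle(\ell)$$
for every $\ell$-element subset $B$ of $M$. The inequality is strict when
$\ell$ is a turning point and $B\ne A_\ell$.
\end{theorem}

\begin{proof}
Put $\lambda=p_\triangle(\ell)-p_\triangle(\ell-1)$. Take $r$ from Lemma
\ref{shift}, reduced so that $0\le r<d$. Take $0\le r'<e$ in the same way
for the indices $i\le 0$. Define
$$w(i)=\max\Big(\Big\lceil\frac{i-r}d\Big\rceil,\Big\lceil\frac{-i-r'}e\Big\rceil\Big),$$
omitting $r'$ and the second term if $e=0$. Each term is a weight, so $w$ is
a weight. It equals the first term for $i\ge0$ and the second for $i\le0$.

Put $h(i)=w(pi)-w(i)$. By Lemma \ref{shift}, $h-\lambda$ is non-positive on
$A_\ell$ and positive elsewhere, and $h$ and $\varpi$ have the same sum over
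$A_\ell$. Therefore
$$\sum_{i\in B}(h(i)-\lambda)\ge\sum_{i\in A_\ell}(h(i)-\lambda)
=\sum_{i\in A_\ell}(\varpi(i)-\lambda)=p_\triangle(\ell)-\ell\lambda .$$
The last equality holds because the values of $\varpi$ on $A_\ell$ are the
first $\ell$ slopes of $p_\triangle$, possibly with further copies of
$\lambda$. The inequality is strict unless $B\subset A_\ell$, and at a
turning point this inclusion means $B=A_\ell$.
\end{proof}

\section{The $T$-adic trace formula}

In this section we recall the matrix form of the trace formula.

The Artin-Hasse series $E(t)=\exp(\sum_{i\ge0}t^{p^i}/p^i)$ has coefficients
in $\Z_{(p)}=\Q\cap\Z_p$, and $E(t)\equiv\exp(t)\pmod{t^p}$. Define
$\pi\in T+T^2\Z_p[[T]]$ by $E(\pi)=1+T$. For variables
$y=(y_u)_{u\in\triangle}$, write
\begin{equation}\label{gamma}
\prod_{u\in\triangle}E(\pi y_ux^u)=\sum_{i\in\Z}\gamma_i(y)x^i,\qquad
\gamma_i\in\Z_{(p)}[y][[\pi]].
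\end{equation}

\begin{lemma}\label{entry}
If $w$ is a weight and $i,j\in M$, then
$\ord_\pi\gamma_{pi-j}\ge w(pi)-w(j)$.
\end{lemma}

\begin{proof}
If $\pi^N$ occurs in $\gamma_{pi-j}$, then $pi=j+u_1+\dots+u_N$ with
$u_1,\dots,u_N\in\triangle$. Hence $w(pi)\le w(j)+N$.
\end{proof}

The matrix of Dwork's operator in the basis $\pi^{\deg(i)}x^i$ is
$$\Gamma=\big(\pi^{\deg(j)-\deg(i)}\gamma_{pi-j}(\hat a)\big)_{i,j\in M}.$$
By the lemma, its $i$-th row is divisible by $\pi^{(p-1)\deg(i)}$. So it is
completely continuous over $\Z_q[[\pi^{1/D}]]$. Let $\sigma$ be the
Frobenius automorphism of $\Z_q$, extended so as to fix $\pi^{1/D}$.

\begin{theorem}[Liu-Wan {\cite[Section 4]{LWn}}]\label{trace}
The $C$-function is the Fredholm determinant
$$C_f(s,T)=\det\big(1-s\,\Gamma^{\sigma^{b-1}}\cdots\Gamma^\sigma\Gamma\big).$$
\end{theorem}

\section{The coefficients of the $C$-function}

Write $C_f(s,T)=\sum_{\ell\ge0}(-1)^\ell c_\ell(T)s^\ell$. In this section
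we bound the order of $c_\ell$, and compute the term of that order at a
turning point.

For subsets $B',B$ of $M$ of the same finite size, both taken in increasing
order, let $\gamma(B',B)=\det(\gamma_{pi-j})_{i\in B',j\in B}$. By Lemma
\ref{entry}, every weight $w$ gives
\begin{equation}\label{minor}
\ord_\pi\gamma(B',B)\ge\sum_{i\in B'}w(pi)-\sum_{j\in B}w(j).
\end{equation}
If $\ell$ is a turning point, Theorem \ref{weight} now shows that
$\pi^{p_\triangle(\ell)}$ divides $\gamma(A_\ell,A_\ell)$.

\begin{definition}
For a turning point $\ell$, let $H_\ell\in\Z_{(p)}[y]$ be the coefficient of
$\pi^{p_\triangle(\ell)}$ in $\gamma(A_\ell,A_\ell)$. Let
$\overline H_\ell\in\F_p[y]$ be its reduction.
\end{definition}

\begin{theorem}\label{coef}
For $\ell\ge1$, we have $c_\ell(T)=T^{b\,p_\triangle(\ell)}g_\ell(T)$ with
$g_\ell\in\Z_p[[T]]$. If $\ell$ is a turning point, then
$$g_\ell(0)=\Norm_{\Z_q/\Z_p}H_\ell(\hat a).$$
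\end{theorem}

\begin{proof}
By Theorem \ref{trace} and the Cauchy-Binet formula,
$$c_\ell=\sum_{B_0,\dots,B_{b-1}}\ \prod_{v=0}^{b-1}
\sigma^v\big(\gamma(B_{v+1},B_v)(\hat a)\big),\qquad B_b=B_0,$$
where the $B_v$ run over the $\ell$-element subsets of $M$. The sum
converges because $\Gamma$ is completely continuous, and the factors
$\pi^{\pm\deg}$ have cancelled in each product. Let $w$ be the weight of
Theorem \ref{weight}. By \eqref{minor}, each product has order at least
$$\sum_{v=0}^{b-1}\sum_{i\in B_v}\big(w(pi)-w(i)\big)\ge b\,p_\triangle(\ell).$$
At a turning point this inequality is strict unless every $B_v$ is $A_\ell$.
In that remaining product, the coefficient of $\pi^{b\,p_\triangle(\ell)}$
is $\prod_v\sigma^v(H_\ell(\hat a))$. Since $\pi\equiv T\pmod{T^2}$, both
assertions follow.
\end{proof}

\section{The Hasse polynomial}

In this section $\ell\le V+1$ is a turning point, and we show that
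$\overline H_\ell\ne0$.

We have $A_\ell=\{-n',\dots,n\}$ with $0\le n\le d$ and $0\le n'\le e$. For
$i\in A_\ell$, put
$$k_i=\Big\lceil\frac{pi-n}d\Big\rceil\ \ (i>0),\qquad k_0=0,\qquad
k_i=\Big\lceil\frac{p|i|-n'}e\Big\rceil\ \ (i<0).$$
Since $p>d\ge n$, we have
\begin{equation}\label{distinct}
0<k_1<\dots<k_n<p,
\end{equation}
and likewise for the negative indices. Let $F=\sum_{u\in\triangle}y_ux^u$,
and let $[x^i]$ denote the coefficient of $x^i$.

\begin{lemma}\label{hasse}
We have $H_\ell=\det\big([x^{pi-j}]F^{k_i}/k_i!\big)_{i,j\in A_\ell}$.
\end{lemma}

\begin{proof}
Let $i,j\in A_\ell$. If $i>0$, then $pi-j\ge pi-n$, so $\pi^{k_i}$ divides
$\gamma_{pi-j}$. The same holds for $i<0$ by symmetry, and trivially for
$i=0$. The product \eqref{gamma} is congruent to $\exp(\pi F)$ modulo
$\pi^p$, and $k_i<p$. So the coefficient of $\pi^{k_i}$ in $\gamma_{pi-j}$
is $[x^{pi-j}]F^{k_i}/k_i!$. Finally, $k_i=h_n(i)$ for $0<i\le n$, so Lemma
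\ref{sum}, applied to both signs, gives
$\sum_{i\in A_\ell}k_i=p_\triangle(\ell)$.
\end{proof}

\begin{theorem}\label{nonzero}
The polynomial $\overline H_\ell$ is not zero.
\end{theorem}

\begin{proof}
The numbers $k_i!$ are $p$-adic units, so we may drop them. The row $i=0$
has the entry $1$ at $j=0$ and zeros elsewhere, so we may delete the row and
the column of index $0$. Let $t$ be a variable, and specialize $y$ so that
$$F=\sum_{v=0}^{d-1}\frac{t^v}{v!}x^{d-v}+\sum_{v=0}^{e-1}\frac{t^v}{v!}x^{v-e}.$$
Then $x^{-d}F$ is a polynomial in $1/x$ that agrees with $\exp(t/x)$ modulo
$(1/x)^d$. For $i>0$, put $s_i=dk_i-pi$, so that $0\le s_i+n<d$. For
$j\in A_\ell$ we have $s_i+j<d$, and therefore
$$[x^{pi-j}]F^{k_i}=[x^{-(s_i+j)}]\exp(k_it/x)=\frac{(k_it)^{s_i+j}}{(s_i+j)!},$$
which is read as $0$ if $s_i+j<0$. For $i<0$, the same argument gives the
entry $(k_it)^{s_i-j}/(s_i-j)!$, where $s_i=ek_i-p|i|$.

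A permutation $\tau$ thus contributes to the determinant a constant multiple
of $t^{\sum_i(s_i+\sgn(i)\tau(i))}$. The exponent equals $\sum_i(s_i+|i|)$
exactly when $\tau$ preserves signs. So the coefficient of this power of $t$
is the product of
\begin{equation}\label{block}
\det\Big(\frac{k_i^{s_i+j}}{(s_i+j)!}\Big)_{1\le i,j\le n}
\end{equation}
and its analogue for $e$ and $n'$. By symmetry, it is enough to prove that
\eqref{block} is a $p$-adic unit.

Multiply the $i$-th row by the unit $(s_i+n)!\,k_i^{-s_i-1}$. The $(i,j)$
entry becomes $k_i^{j-1}\prod_{v=j+1}^n(s_i+v)$. This is also true when
$s_i+j<0$, because the factor with $v=-s_i$ then vanishes. As
$s_i\equiv dk_i\pmod p$, the entry is congruent to $Q_j(k_i)$, where
$$Q_j(X)=X^{j-1}\prod_{v=j+1}^n(dX+v).$$
The polynomial $Q_j$ has degree $n-1$ and lowest term $(n!/j!)X^{j-1}$.
Hence $(Q_j(k_i))$ is a Vandermonde matrix times a triangular matrix, and
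$$\det\big(Q_j(k_i)\big)=\prod_{j=1}^n\frac{n!}{j!}\prod_{1\le i<j\le n}(k_j-k_i).$$
This is prime to $p$, by \eqref{distinct} and because $n<p$.
\end{proof}

\begin{definition}
The Hasse polynomial $H$ is the product of the $\overline H_\ell$ over the
turning points $\ell\le V+1$. It is non-zero by Theorem \ref{nonzero}.
\end{definition}

The next two remarks are not needed for the main theorems.

\begin{remark}\label{explicit}
If $e=0$, then \eqref{block} is the whole determinant at $t=1$. So
$H(a)\neq0$ for $f=\sum_{v=0}^{d-1}x^{d-v}/v!$.
\end{remark}

\begin{remark}\label{top}
If $\ell\ge V$, then $n\ge d-1$, and $i\mapsto-s_i$ permutes
$\{1,\dots,n\}$. For $i>0$ and unspecialized $F$, the entry
$[x^{pi-j}]F^{k_i}$ is $0$ if $j<-s_i$, and is $y_d^{k_i}$ if $j=-s_i$. The
negative rows behave symmetrically. So $H_\ell$ is a unit times a monomial
in $y_d$ and, if $e>0$, in $y_{-e}$. Thus the condition $H(a)\ne0$ is
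unchanged if the product is restricted to $\ell<V$, as it is in \cite{LLN}.
\end{remark}

\section{Proof of the main theorems}

In this section we pass from the coefficients to the polygons. We use the
following elementary fact. Suppose that a series with constant term $1$ has
Newton polygon on or above $b\,p_\triangle$. Then the two polygons agree up
to a given turning point if and only if, at each turning point $\ell$ up to
and including that one, the coefficient of $s^\ell$ has order exactly
$b\,p_\triangle(\ell)$.

\begin{proof}[Proof of Theorem \ref{main1}]
The bounds for $C_f$ follow from Theorem \ref{coef}. In particular,
$C_f(s,\pi_m)$ is entire. By \eqref{CL} and Theorem \ref{degree}, the
$p^{m-1}V$ slopes of $L_f(s,\pi_m)$ occur, with their multiplicities, among
those of $C_f(s,\pi_m)$. This gives the bound for $L_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Consider the condition
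\begin{equation}\label{all}
\overline H_\ell(a)\ne0\quad\text{for every turning point }\ell .
\end{equation}
It does not involve $m$, and it implies (1). In Theorem \ref{coef},
$g_\ell(\pi_m)$ is a unit if and only if $g_\ell(0)$ is a unit. At a turning
point this means that $\overline H_\ell(a)\ne0$. So each of (2) and (4) is
equivalent to \eqref{all}.

Next we compare (2) and (3). Record a polygon with slopes
$b\alpha_1,b\alpha_2,\dots$ by the formal sum $\sum_iz^{\alpha_i}$. Let
$\mathcal C$, $\mathcal L$ and $\mathcal P$ record the polygons of
$C_f(s,\pi_m)$, of $L_f(s,\pi_m)$, and $b\,p_\triangle$. Put $\nu=p^{m-1}$
and $N=\nu(p-1)$. Since $\ord_{\pi_m}(q)=bN$, equation \eqref{CL} gives
$\mathcal L=(1-z^N)\mathcal C$. We have $\varpi(i+\nu d)=\varpi(i)+N$ for
$i\ge0$, and $\varpi(i-\nu e)=\varpi(i)+N$ for $i<0$. Hence
$$\mathcal P_0:=(1-z^N)\mathcal P=\sum_{-\nu e\le i<\nu d}z^{\varpi(i)}.$$
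By \eqref{round}, these $\nu V$ values of $\varpi$ are at most $N$, and all
other values are at least $N$. So $\mathcal P_0$ records $b\,p_\triangle$ on
$[0,\nu V]$. The identity
\begin{equation}\label{slopes}
\mathcal L-\mathcal P_0=(1-z^N)(\mathcal C-\mathcal P)
\end{equation}
now shows that (2) and (3) are equivalent.

It remains to deduce \eqref{all} from (1). Assume (1), and take $m=1$. By
Theorem \ref{coef}, the polygon of $C_f(s,\pi_1)$ equals $b\,p_\triangle$ on
$[0,V+1]$ and lies on or above it afterwards. Beyond $V+1$ the slopes of
$b\,p_\triangle$ exceed $b(p-1)$, and hence so do those of $C_f(s,\pi_1)$.
Thus $\mathcal C-\mathcal P$ has no term of exponent at most $p-1$. By
\eqref{slopes}, neither has $\mathcal L-\mathcal P_0$. All $V$ terms of
$\mathcal P_0$, counted with multiplicity, have exponent at most $p-1$, so
they all occur in $\mathcal L$. By Theorem \ref{degree}, $\mathcal L$ has
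only $V$ terms. Hence $\mathcal L=\mathcal P_0$. This is (3) for $m=1$,
which we have shown to be equivalent to \eqref{all}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Theorem \ref{coef}, the equality $\NP_T\,C_f(s,T)=b\,p_\triangle$ holds
if and only if
\begin{equation}\label{allT}
H_\ell(\hat a)\ne0\text{ in }\Z_q\quad\text{for every turning point }\ell .
\end{equation}
If $H(a)\ne0$, then \eqref{all} holds, and hence so does \eqref{allT}.

The second assertion follows by interpolation. Let $Z$ be the finite set of
coefficient vectors over $\F_q$ that satisfy \eqref{allT} and are zeros of
$H$. Put
$$H^*(y)=H(y)+\sum_{c\in Z}\ \prod_{u\in\triangle}\big(1-(y_u-c_u)^{q-1}\big).$$
Then $H^*(a)=1$ for $a\in Z$, and $H^*(a)=H(a)$ otherwise. So $H^*(a)\ne0$
is equivalent to \eqref{allT}. The polynomial $H^*$ is non-zero, because it
either equals $H$ or takes the value $1$.
\end{proof}

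Finally we show that one polynomial cannot serve as both $H$ and $H^*$.

\begin{example}\label{ex}
Let $q=p=11$, $d=3$ and $e=0$, so that $p>3D$. The first slopes of
$p_\triangle$ are $0,4,6,10$. By Lemma \ref{hasse}, $H_1=1$ and
$$H_2=[x^{10}]F^4/4!=y_3^2(2y_1y_3+3y_2^2)/12.$$
Let $f_c=x^3+x^2+cx$. By Remark \ref{top}, $H$ vanishes at the coefficients
of $f_c$ exactly when $2c+3=0$, that is, when $c=4$. So $f_4$ fails the
conditions of Theorem \ref{main2}, while $f_3$ satisfies them, and hence
satisfies \eqref{allT}.

Both $3$ and $4$ have order $5$ in $\F_{11}^\times$. So $\hat3$ and $\hat4$
are primitive fifth roots of unity, and are conjugate over $\Q$. Every
$H_\ell$ has rational coefficients, so $H_\ell(0,\hat3,1,1)\ne0$ implies
$H_\ell(0,\hat4,1,1)\ne0$. Thus $f_4$ also satisfies \eqref{allT}, and
$$\NP_T\,C_{f_4}(s,T)=p_\triangle\ne\NP_{\pi_1}C_{f_4}(s,\pi_1).$$
\end{example}

\begin{thebibliography}{LWn}

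\bibitem[AS]{AS} A. Adolphson and S. Sperber, Exponential sums and Newton
polyhedra: cohomology and estimates, Ann. of Math. 130 (1989), 367--406.

\bibitem[BF]{BF} R. Blache and \'E. F\'erard, Newton stratification for
polynomials: the open stratum, J. Number Theory 123 (2007), 456--472.

\bibitem[LLN]{LLN} C. Liu, W. Liu and C. Niu, Generic $T$-adic exponential
sums in one variable, J. Number Theory 166 (2016); arXiv:0901.0354. Theorem
numbers and statements refer to the arXiv version.

\bibitem[LN]{LN} C. Liu and C. Niu, Generic exponential sums associated to
Laurent polynomials in one variable, arXiv:0802.0271.

\bibitem[LWn]{LWn} C. Liu and D. Wan, $T$-adic exponential sums over finite
fields, Algebra Number Theory 3 (2009), 489--509.

\bibitem[LW]{LW} C. Liu and D. Wei, The $L$-functions of Witt coverings,
Math. Z. 255 (2007), 95--115.

\bibitem[MZ]{MZ} R. Moore and H. J. Zhu, Global and $T$-adic generic loci
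for elementary abelian $p$-covers of the projective line with two
ramification points, arXiv:2611.02398.

\bibitem[OZ]{OZ} Y. Ouyang and S. Zhang, Newton polygons of $L$-functions of
polynomials $x^d+ax^{d-1}$ with $p\equiv-1\bmod d$, arXiv:1511.00084.

\bibitem[Re]{Re} R. Ren, Generic Newton polygon for exponential sums in $n$
variables with parallelotope base, Amer. J. Math. 142 (2020);
arXiv:1710.00137.

\bibitem[Zh1]{Zh1} H. J. Zhu, $p$-adic variation of $L$ functions of one
variable exponential sums, I, Amer. J. Math. 125 (2003), 669--690.

\bibitem[Zh2]{Zh2} H. J. Zhu, Asymptotic variation of $L$ functions of
one-variable exponential sums, J. Reine Angew. Math. 572 (2004), 219--233.

\end{thebibliography}

\end{document}
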